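# Decidable Second-Order Types of the ν-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational equivalence in the ν-calculus has been known since 1993 to be decidable at first-order types. We give a decision procedure for all second-order types in which only the last argument is a function. Among them is the type of the standard hard example of Pitts and Stark. We also prove matching lower bounds: every other pattern of argument orders, beyond first order, contains an undecidable type. The procedure searches for an environmental bisimulation. Its central clause runs each callback in a location which is later discarded, and replaces arbitrary located code by code of computably bounded size.

## 1 Introduction

### 1.1 Background

Session identifiers, references and cryptographic nonces all rely on names that are created fresh and kept private. The ν-calculus of Pitts and Stark [11] isolates this mechanism. It is a simply typed call-by-value λ-calculus with booleans (type $o$) and names (type $\nu$), which can only be created, passed and compared. Every program terminates.

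Observational equivalence $\approx$ is nevertheless difficult. Pitts and Stark decided it at first-order types by a logical relation. That relation already fails to prove the second-order equivalence

$$\nu a.\,\nu b.\,\lambda f.\,(f\,a = f\,b)\ \approx\ \lambda f.\,\mathsf{true}\ :\ (\nu\to o)\to o,$$

where the results of $f$ are compared as booleans.

Stark [13] refined the relation to cover this example. Nominal games [1] and the bisimulation of Benton and Koutavas [2] characterise $\approx$ at all types, but give no algorithm. The normal forms of Sabok et al. [12] are effective, but stop at first order. Classifications of decidable types exist for languages with state [7], whose observers are stronger because they can remember what a callback has seen. For the ν-calculus, we know of no published decision procedure beyond first order.

### 1.2 Our contribution

The *profile* of a type $A_1\to\dots\to A_n\to\beta$, with $\beta$ ground, is the sequence of the orders of $A_1,\dots,A_n$. We determine exactly which profiles admit a decision procedure.

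1. Equivalence is decidable at every type of profile $(0,\dots,0,1)$ (Theorem 1). This is our main result.
2. Every profile other than these and the first-order ones contains an undecidable type (Corollary 1).

*Overview of the bisimulation.* As in environmental bisimulations [15], we record the names and functions that the observer holds. It can generate unboundedly many functions by partial application, each with its own secrets, so there are infinitely many environments. We arrange them as trees of bounded depth. A well-quasi-ordering argument shows that tests of some bounded size make all possible distinctions, although it does not say which size.

*Callbacks.* To recognise that size, we must control the quantification over callbacks. Our treatment resembles the work of Piérard and Sumii on passivation [9]. They place the code spawned by the observer in a *location*, make its later removal part of the game, and let a small family of located terms stand for the whole context closure.

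We treat each activation of a callback as such a location. Inside it, the observer may learn secrets and call the tested function again. When the location is removed, only one name reaches the tested function. This keeps environments tree-shaped and lets us replace the located code by bounded code (Lemma 8).

Deciding an equivalence through finitely many tests goes back at least to Padovani [8]. Our termination argument is in the style of well-structured transition systems [4].

*Example.* Let $t,t'$ be public names, and let

$$M=\nu a.\,\nu b.\,\lambda f.\ \mathsf{if}\ f\,t=a\ \mathsf{then}\ b\ \mathsf{else}\ (\mathsf{if}\ f\,a=b\ \mathsf{then}\ t'\ \mathsf{else}\ t).$$

An observer holding the value $g$ of $M$ can run $g\,(\lambda x.\ \mathsf{if}\ x=t\ \mathsf{then}\ t\ \mathsf{else}\ g\,(\lambda y.x))$. In the location where $x$ is $a$, a second call to $g$ reveals $b$, so the outer call returns $t'$. Hence $M\not\approx\lambda f.t$, although both secrets are forgotten when the location is removed.

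### 1.3 Overview of the paper

Section 2 recalls the calculus. Section 3 develops the bisimulations and the algorithm. Section 4 gives the undecidable types, and Section 5 lists what remains open.

## 2 The ν-calculus

### 2.1 Syntax

Types and terms are given by

$$A,B ::= o\mid \nu\mid A\to B$$
$$M,N ::= x\mid a\mid \mathsf{true}\mid\mathsf{false}\mid \mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M\mid M=M\mid \nu x.M\mid \lambda x.M\mid M\,M .$$

Here $a$ ranges over an infinite set of names, $=$ compares names, and $\nu x$ binds a variable of type $\nu$. Ground types have order 0, and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}A+1,\mathrm{ord}B)$. Values are variables, names, booleans and abstractions.

A *closed* term has no free variables but may contain names, whose set is $\mathit{fn}(M)$. We write $(a\ b)\cdot M$ for $M$ with $a$ and $b$ exchanged. A *renaming* is a permutation of names.

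### 2.2 Evaluation and equivalence

Evaluation is call-by-value and left to right. It maintains a finite store of used names, and $\nu x.M$ substitutes for $x$ a name outside the store. We use two standard facts.

**Fact 1** [11, 13]. Evaluation of closed terms terminates, commutes with renamings, and is deterministic up to the choice of new names.

The *outcome* of a closed ground term is its value, except that a name created during evaluation gives the outcome *new*. For closed $M,N$ of type $A$, we write $M\approx N$ if $P\,M$ and $P\,N$ have the same outcome for every closed value $P:A\to o$. By the context lemma [13], this agrees with the definition by arbitrary contexts. Inequivalence is recursively enumerable.

**Fact 2** [10, 14]. The calculus has a model in nominal sets. In it, $A\to B$ denotes the finitely supported functions from $[\![A]\!]$ to $T[\![B]\!]$, where $T$ is the name-generation monad. The interpretation is compositional, commutes with renamings and is sound for evaluation. It validates call-by-value β and η, the laws of `let` and conditionals, and $\nu x.M=M$ for $x$ not free in $M$. Closed ground terms with equal denotations have equal outcomes.

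**Lemma 1 (Swap lemma).** For each type $A$ there is a name-free term $\mathit{swap}_A$ such that $\mathit{swap}_A\,a\,b\,v=(a\ b)\cdot v$ in the model.

*Proof.* Use the identity at $o$ and two conditionals at $\nu$. Put
$$\mathit{swap}_{A\to B}\,a\,b\,g=\lambda x.\ \mathit{swap}_B\,a\,b\,(g\,(\mathit{swap}_A\,a\,b\,x)).$$
The claim follows by induction on types. Permutations act on functions by conjugation, and they act under $T$ once the bound names are chosen apart from $a,b$. ∎

Write $A\lhd B$ if there are closed values $\mathit{in}:A\to B$ and $\mathit{out}:B\to A$ with $\mathit{out}(\mathit{in}\,x)=x$ in the model. This is a preorder.

**Lemma 2 (Retract lemma).** If $A\lhd B$, then equivalence at $A$ reduces to equivalence at $B$. We have $o\lhd\nu$ and $B\lhd A\to B$. If $A\lhd A'$ and $B\lhd B'$, then $A\to B\lhd A'\to B'$.

*Proof.* We have $M\approx N$ iff $\mathit{in}\,M\approx\mathit{in}\,N$. For $o\lhd\nu$, code the booleans by two public names. For $B\lhd A\to B$, embed by constant functions and retract by applying to any closed value. For arrows, take $\mathit{in}\,g=\lambda x.\,\mathit{in}_B(g(\mathit{out}_A\,x))$ and $\mathit{out}\,g=\lambda x.\,\mathit{out}_B(g(\mathit{in}_A\,x))$. ∎

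## 3 Environmental bisimulations of the ν-calculus

Fix closed terms $M_1,M_2$ whose type has profile $(0,\dots,0,1)$. By Lemma 2 we may assume that $o$ does not occur in this type. It is then $\sigma_0$, where for some $n\ge0$ and $m\ge1$,

$$\tau_0=\nu,\qquad \tau_{i+1}=\nu\to\tau_i,\qquad \sigma_n=\tau_m\to\nu,\qquad \sigma_j=\nu\to\sigma_{j+1}\quad(j<n).$$

Let $V_1,V_2$ be the values of $M_1,M_2$. The *objects of depth 0* are the renamings of $V_1$ and $V_2$. For $j<n$, the *objects of depth $j+1$* are the values of $W\,a$, where $W$ is an object of depth $j$ and $a$ is a name. Up to renaming there are finitely many objects. They can be listed, since it suffices to try for $a$ the names of $W$ and one other name.

When an object of depth $n$ is applied to a function $F$, an *activation* is an application, by the object's code, of $F$ or one of its partial results to a name. The name returned by an activation at the last argument is an *answer*.

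**Lemma 3 (Call lemma).** One can compute a bound $\ell\ge1$ on the number of activations, valid for all objects of depth $n$ and all $F$.

*Proof.* Replace $F$ by an oracle which accepts $m$ names one at a time and then returns an arbitrary name. Every real call projects to an evaluation with this oracle.

All such evaluations are finite, by the usual reducibility argument. Call ground values reducible, and call a function reducible if it maps reducible values to reducible terms. Call a term reducible if all its evaluations are finite and end in reducible values. The oracle is reducible, so induction on typing applies.

Up to renaming, the evaluation tree is finitely branching, because an answer is either a name already seen or some other name. By König's lemma the tree is finite, and we can explore it. ∎

### 3.1 Environments and programs

**Definition 1 (Environment).** A *signature* $\Gamma$ consists of finitely many name variables and a finite rooted tree of object variables. Those at depth $j\le n$ have type $\sigma_j$.

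An *environment* $\theta$ over $\Gamma$ assigns a name to each name variable and an object of depth $j$ to each object variable of depth $j$. For every name, the object variables whose values contain it must form a connected, possibly empty, part of the tree.

A name of $\theta$ is *known* if it is the value of a name variable, and *secret* otherwise. Renaming an environment gives an environment. So does adding a name variable, or restricting to a subsignature that contains the root and is closed under ancestors.

**Definition 2 (Programs).** There are three kinds of *steps*.

| Step | Meaning | Condition |
|---|---|---|
| $x\leftarrow\mathsf{new}$ | $\nu x.\,[\,]$ | |
| spawn $(w',z)\leftarrow w\cdot x$ | $\nu z.\ \mathsf{let}\ w'=\mathit{swap}\,x\,z\,(w\,x)\ \mathsf{in}\ [\,]$ | $w$ has depth $<n$; $w'$ becomes a child of $w$ |
| call $x\leftarrow w\,F$ | $\mathsf{let}\ x=w\,F\ \mathsf{in}\ [\,]$ | $w$ has depth $n$; $F$ is a callback of type $\tau_m$ |

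*Programs* are built from steps $s$ and leaves $L$ by

$$P ::= L\mid s;P\mid \mathsf{if}\ x=y\ \mathsf{then}\ P\ \mathsf{else}\ P .$$

A *test* has booleans as leaves, and a *query* has name variables as leaves. A *callback* of type $\tau_0$ is a name variable. A callback of type $\tau_{i+1}$ is $\lambda x.P$, where the leaves of $P$ are callbacks of type $\tau_i$.

The *size* of a program is its number of nodes, including those inside calls. The *outer* steps of a program or callback are those not inside one of its calls. We compose programs by grafting at the leaves.

When running a spawn, we perform the swap directly on the resulting object. By Lemma 1 this does not affect outcomes. The swap ensures two properties.

* **(S1)** The new object contains only names of $\theta(w)$ and names created by the step. Hence every step takes environments to environments.
* **(S2)** If $\theta(x)$ does not occur in $\theta(w)$, the new object is the value of $\theta(w)\,z$. In particular it does not depend on $\theta(x)$.

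**Lemma 4 (Normal form lemma).** Every name-free term of type $o$ (resp. $\nu$) over $\Gamma$ is equal in the model to a test (resp. query).

*Proof.* Name variables and booleans are *good* values. A function value is good if its application to any good value, over any extension of the signature, is a good term. A term is good if it equals a program whose leaves are good values.

Substituting good values for the free variables of a name-free term gives a good term. This follows by induction on typing, using β for abstractions and grafting for the other constructs.

A good value of type $\tau_i$ equals a callback, by induction on $i$: apply it to a new variable and use η. Hence object variables of depth $n$ are good.

For $w$ of smaller depth, $w\,x$ equals $(w',z)\leftarrow w\cdot x;\ \mathit{swap}\,x\,z\,w'$, since swapping is an involution. This term is good if $w'$ is. By downward induction all object variables are good, and the lemma follows. ∎

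**Definition 3.** Let $\theta,\theta'$ be environments over the same signature. We write $\theta\sim_d\theta'$ if all tests of size at most $d$ have the same outcome on both. We write $K_d(\theta)$ for the set of names of $\theta$ that are outcomes of queries of size at most $d$. Without the subscript, the size is unrestricted. We always take $d\ge3$, so that comparing two variables is a test of size at most $d$.

Let $\theta_i$ map the root to $V_i$, and let it have one name variable for each name of $M_1$ or $M_2$. An observer can create any further names itself. So Lemma 4 gives

$$M_1\approx M_2\iff\theta_1\sim\theta_2.\tag{1}$$

**Lemma 5 (Finite basis lemma).** For some $d$, the relation $\sim_d$ coincides with $\sim$ and $K_d$ coincides with $K$, over all signatures.

*Proof.* Environments satisfying different equalities between name variables are separated by a test of size 3. For every other pair $I=(\theta,\theta')$, rename $\theta'$ so that the two agree on name variables and share no secret.

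Label each object variable $w$, with parent $u$, by the tuple $(\theta(w),\theta'(w),\theta(u),\theta'(u))$. At the root take $u=w$. Labels are identified up to renamings that send the known names of the tuple to known names and its secrets to secrets. There are finitely many labels.

Consider injections between such trees that preserve root, parents and labels. Since the depth is bounded, Higman's lemma [5], applied once per level, shows that they define a well-quasi-order. So there is a finite set of distinguishable pairs such that every distinguishable pair $J$ admits an embedding $f$ from some $I$ in the set.

For each object variable $w$ of $I$, let $g_w$ be a renaming witnessing that $w$ and $f(w)$ have the same label. The maps $g_w$ and $g_u$ agree on the names in the values of the parent $u$, because they send these values to the same terms. By connectedness in $I$, the $g_w$ therefore combine into one map $g$ on secrets.

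The map $g$ is injective. Suppose a secret of $J$ occurs at $f(w)$ and at $f(w')$. Then it occurs all along the path between them, and this path is the image of the path from $w$ to $w'$. Its preimage is the same at both ends of each edge.

Now consider the following term over the signature of $J$.

1. Create a name $c_b$ for each known name $b$ of $I$.
2. For each $w$, take $f(w)$ and swap $g_w(b)$ with $c_b$, for each known name $b$ occurring in $\theta(w)$ or $\theta'(w)$. Each $g_w(b)$ is known in $J$, so a variable denotes it on both sides.
3. Run a fixed test distinguishing $I$ on the resulting values.

On the two sides of $J$, the first two stages produce renamings of the two sides of $I$. Hence the term distinguishes $J$. Up to the choice of variables only finitely many such terms arise, so Lemma 4 bounds the sizes of their tests.

For $K$, known names are outcomes of queries of size 1. For secrets, repeat the argument with a single environment and a marked secret in $K(\theta)$, recording the mark in the labels. The construction turns a query for the marked name of $I$ into a query for that of $J$. ∎

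### 3.2 The bisimulation clauses

**Definition 4 (Environmental bisimulation).** Fix $d$. A step is *safe* if, whenever it takes environments $\theta,\theta'$ over the same signature to $\eta,\eta'$,

1. $\theta\sim_d\theta'$ implies $\eta\sim_d\eta'$, and
2. $K_d(\eta)\cap\mathit{fn}(\theta)\subseteq K_d(\theta)$.

We call $\sim_d$ an *environmental bisimulation* if every step is safe.

**Lemma 6 (Program lemma).** Let the outer steps of $P$ be safe. If $P$ is a test and $\theta\sim_d\theta'$, then $P$ has the same outcome on both. If $P$ is a query, its outcome on $\theta$ is *new* or belongs to $K_d(\theta)$.

*Proof.* By induction on $P$. Related environments take the same branch of a conditional, and clause 1 handles steps. For queries, the value of a leaf lies in $K_d$ of the final environment, and clause 2 carries it back through each step. ∎

In the next two lemmas we assume that all steps of size at most $d$ are safe. The bounds do not depend on this assumption.

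**Lemma 7 (Interpolation lemma).** There is a computable bound, depending only on $d$ and $\ell$, with the following property. Let $P$ be a test or query with safe outer steps, and take at most $2\ell$ environments over its signature. Then some program within the bound has the same outcome as $P$ on each of them.

*Proof.* For each two environments not related by $\sim_d$, choose a separating test of size at most $d$. The new program runs these tests, and so determines the $\sim_d$-class of the given environment.

If $P$ is a test, its outcome is constant on each class by Lemma 6, and we return it.

Let $P$ be a query. Its outcome is *new* exactly when two runs of $P$ return different names. This is a test with safe outer steps, so the property is constant on each class. On a class where it holds, we return a new name.

On any other class, pick a member. By Lemma 6, some query $Q$ of size at most $d$ has the same outcome as $P$ on that member. The test comparing the results of $P$ and $Q$ has safe outer steps, so it is true throughout the class. We run $Q$. ∎

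We call such a program an *interpolant*. We can now bound the code that runs in locations.

**Lemma 8 (Location lemma).** There is a bound $h_0(d)$, computable from $d,\ell,n,m$, with the following property. Let $\theta,\theta'$ be environments over the same signature, let $w$ have depth $n$, and let $F$ be a callback with safe outer steps. Then some callback $F'$ of size at most $h_0(d)$ gives $w\,F'$ the same outcome as $w\,F$ on $\theta$, and also on $\theta'$.

*Proof.* First replace each outer call $x\leftarrow u\,G;\ P$ of $F$ by

$$z\leftarrow\mathsf{new};\ x_1\leftarrow u\,G;\ x_2\leftarrow u\,G;\ \mathsf{if}\ x_1=x_2\ \mathsf{then}\ P\{x_1/x\}\ \mathsf{else}\ P\{z/x\}.$$

This preserves behaviour and the safety of outer steps. Afterwards, a name created by a call of $F$ is never used beyond this comparison. So any answer created by $F$ is created by an outer $\mathsf{new}$ or spawn.

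Fix evaluations of $w\,F$ on $\theta$ and on $\theta'$. Together they have at most $2\ell$ activations. A *point* is a node of $F$ outside its calls. The visited points lie on at most $2\ell$ paths from the root, and each is visited at most $2\ell$ times.

*Marking.* Mark every outer step that created an answer in either evaluation. For each marked spawn, also mark the spawns of $F$ that bind the ancestors of its object variable. At most $2\ell(n+1)$ steps are marked.

At a point $e$, the *kept* variables are those of the original signature, the λ-bound variables above $e$, and the variables bound by marked steps above $e$. For a visit to $e$, let $\rho$ be the current environment and $\kappa$ its restriction to the kept variables. Then $\kappa$ is an environment. Call a name of $\rho$ *dropped* if it was created by an unmarked step on the way to this visit.

We claim that $\mathit{fn}(\rho)$ is the disjoint union of $\mathit{fn}(\kappa)$ and the dropped names. An argument supplied by the object is a name of that object, a name created by its code, or an earlier answer. None of these is dropped. By (S1), a marked step binds only names that it creates and names of a kept parent. So $\kappa$ contains no dropped name.

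Conversely, the result of a step contains only names already in the environment and names created by the step. By induction along the path, every name of $\rho$ that is not dropped occurs in $\kappa$. In particular, an answer returned at this visit occurs in $\kappa$.

*Replay.* Let $R_e$ be the sequence of unmarked steps above $e$, with the conditionals omitted. The result of a step depends only on the values of its free variables and on the choice of new names. Dropped names do not occur in $\kappa$, so they may be chosen again. Hence running $R_e$ on $\kappa$ can reproduce $\rho$ exactly. The sequence $R_e$ is the same for all visits to $e$, and its steps are safe.

*Construction.* Keep the visited abstractions and the marked steps of $F$. Delete the unmarked steps. Replace each conditional with only one visited branch by that branch. Replace each abstraction that is never applied by $\lambda x_1\dots\lambda x_i.x_i$ of the same type.

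Then make the following replacements, taking interpolants for the environments $\kappa$ of the visits to the point $e$ concerned.

* A remaining condition $x=y$ becomes an interpolant of the test $R_e;\ x=y$.
* A leaf $x$ becomes an interpolant of the query $R_e;\ x$.
* The argument $x$ of a marked spawn becomes the result of an interpolant of $R_e;\ x$.

The resulting callback $F'$ uses only kept variables and the local variables of interpolants. It has at most $2\ell$ paths before grafting, fewer than $2\ell$ remaining conditions, and boundedly many marked steps. Lemma 7 therefore gives a computable bound on its size.

*Correctness.* We follow each original evaluation, activation by activation, choosing the same new names in the object's code and in marked steps. We show that the kept environments stay the same.

By replay, each condition takes its original branch. Each leaf returns its original answer, since that answer occurs in $\kappa$. At a marked spawn, the original argument either occurs in $\kappa$ and is reproduced, or is dropped and is replaced by a new name. In the latter case neither name occurs in the parent, so (S2) gives the same object.

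The tested object thus receives the same answers and returns the same name. ∎

### 3.3 The decision procedure

Put $h(d)=h_0(d)+2d+1$. Call $d$ *stable* if, over all signatures, $\sim_d$ coincides with $\sim_{h(d)}$ and $K_d$ coincides with $K_{h(d)}$.

**Lemma 9 (Soundness).** If $d$ is stable, then $\sim_d$ is an environmental bisimulation and coincides with $\sim$.

*Proof.* Let $s$ be a step of size at most $h(d)-d$. Prefixing $s$ to a test or query of size at most $d$ gives one of size at most $h(d)$. Stability then gives both clauses of Definition 4, so $s$ is safe. This covers $\mathsf{new}$, spawns, and all steps of size at most $d$.

For an arbitrary call $x\leftarrow w\,F$, use induction on the nesting depth of calls. The outer steps of $F$ are safe by the induction hypothesis. Given $\theta$ and $\theta'$, Lemma 8 supplies a call of size at most $h_0(d)+1$ with the same outcomes on both. That call is safe and produces the same extended environments, up to the choice of a new name. So both clauses hold for the original call.

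Every step is therefore safe, and Lemma 6 shows that $\sim_d$ is contained in $\sim$. The converse inclusion is immediate. ∎

**Theorem 1 (Decidability).** Observational equivalence is decidable at every type $\beta_1\to\dots\to\beta_n\to\tau\to\beta$, where $\beta_1,\dots,\beta_n,\beta$ are ground and $\tau$ is first-order. The algorithm is uniform in the type.

*Proof.* We first show that stability is decidable. A violation is witnessed by a test or query of size at most $h(d)$. Restrict the environments concerned to the variables it mentions, their ancestors and the root. Restriction preserves $\sim_d$ and the outcomes of the witness, and cannot enlarge $K_d$. So the violation persists over a signature of computably bounded size.

Up to renaming, there are finitely many such signatures, environments and programs. They can be listed, and all outcomes can be computed.

The algorithm searches for a stable $d$. By Lemma 5 the search ends. It then checks whether $\theta_1\sim_d\theta_2$. By Lemma 9 and (1), this holds exactly when $M_1\approx M_2$. ∎

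## 4 Examples of undecidable types

In Section 3, a name received from a callback could never be stored in a function that the observer later holds. We now show that two small types allowing this are undecidable. That fresh names let a service build an unbounded structure is a familiar idea from the analysis of security protocols [3].

**Theorem 2.** Observational equivalence is $\Pi^0_1$-complete at $(\nu\to\nu\to\nu)\to\nu\to\nu$ and at $((\nu\to\nu)\to\nu)\to\nu$.

We reduce from non-halting of two-counter machines started at $(q_0,0,0)$ [6]. Each state other than the final state $q_f$ has one instruction. It either increments a counter, or tests a counter for zero and decrements it if it is positive.

The *sort* of 0 is 0. The sort of $n>0$ is the element of $\{1,2,3\}$ congruent to $n$ modulo 3. If $n$ has sort $c$, write $c^+$ for the sort of $n+1$. For $n>0$, the numbers $n-1,n,n+1$ have distinct sorts.

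The private names are $p$ and the *keys* $k_q$ and $k_{i,c}$, for states $q$, counters $i$ and sorts $c$. The public names are $t$, $t'$ and one *selector* $j$ for each occurrence of the operation $\mathit{ask}$ in the term $G$ below.

| Type | $\mathit{ask}(a)$ | $D$ | $D^\circ$ |
|---|---|---|---|
| first | $f\,j\,a$ | $\lambda f.\,G$ | $\lambda f.\,\lambda x.x$ |
| second | $f\,(\lambda x.\ \mathsf{if}\ x=t\ \mathsf{then}\ j\ \mathsf{else}\ a)$ | $\lambda f.\,f\,G$ | $\lambda f.\,f\,(\lambda x.x)$ |

Let $M$ be $D$ with its private names bound by $\nu$. We prove that $M\approx D^\circ$ iff the machine does not halt.

A *table* is a finite list of entries $a\mapsto b$, from a *source* to a *target*. We read it as the function of type $\nu\to\nu$ that returns the target of the first matching entry, and otherwise returns its argument. The term $G$ uses two macros.

* $\mathit{get}(k)$ computes $x=\mathit{ask}(k)$ and $w=\mathit{ask}(x)$. It checks $\mathit{ask}(w)=p$, $k\ne x$, $x\ne w$ and $w\ne p$, and yields $(x,w)$.
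* $\mathit{at}(q,c_1,c_2)$ computes $(x_1,w)=\mathit{get}(k_{1,c_1})$ and $(x_2,w')=\mathit{get}(k_{2,c_2})$. It checks $w=w'=\mathit{ask}(k_q)$, and yields $x_1,x_2$.

The term $G$ tries all instances of the following rules in a fixed order. It returns the result of the first whose checks succeed. The names $y,y',v$ are new.

* **Grow.** Compute $(x,w)=\mathit{get}(k_{i,c})$. Return $\{k_{i,c^+}\mapsto y,\ y\mapsto v,\ x\mapsto v,\ v\mapsto p\}$.
* **Move.** Run $\mathit{at}(q,c_1,c_2)$, where $q\ne q_f$ has an instruction on counter $i$. Let $q'$ be the next state, which is determined by $q$ and $c_i$.
  * For a zero test with $c_i=0$, put $x'=x_i$.
  * Otherwise the instance specifies a sort $c'$, with $c'=c_i^+$ for an increment and $(c')^+=c_i$ for a decrement. Compute $(x,u)=\mathit{get}(k_{i,c_i})$ and $(x',u')=\mathit{get}(k_{i,c'})$, and check $x=x_i$ and $u=u'$.

  Return $\{k_{q'}\mapsto v,\ x'\mapsto v,\ x_{3-i}\mapsto v,\ v\mapsto p\}$.
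* **Halt.** Run $\mathit{at}(q_f,c_1,c_2)$. Return $\lambda x.t'$.

If all rules fail, $G$ returns the *initial table*

$$\{k_{1,0}\mapsto y,\ k_{2,0}\mapsto y',\ y\mapsto v,\ y'\mapsto v,\ k_{q_0}\mapsto v,\ v\mapsto p\}.$$

Let $\mathcal E$ be a finite set consisting of $D$ and tables, and let $r$ be a finite set of names containing the public ones. Following [9], the *context closure* $(\mathcal E;r)^\star$ consists of the closed terms $C\gamma$, where $\mathit{fn}(C)\subseteq r$ and $\gamma$ substitutes members of $\mathcal E$ for variables. We say that $r$ is *closed* under $\mathcal E$ if it contains the target of every entry whose source it contains. Stores are assumed to contain all names of $r$ and $\mathcal E$.

**Lemma 10 (Confinement lemma).** Let $r$ be closed under $\mathcal E$, with $p\in r$. If a term of $(\mathcal E;r)^\star$ evaluates to a name of the initial store, that name is in $r$.

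*Proof.* We show, by induction on the size of the evaluation, that the value of any term of the closure lies in some $(\mathcal E_1;r_1)^\star$. Here $\mathcal E_1\supseteq\mathcal E$, and $r_1$ is closed under $\mathcal E_1$ and extends $r$ by newly created names only.

For $\nu x$, add the new name to $r$. The other constructs follow directly from the induction hypothesis, except for applications of members of $\mathcal E$. A table maps $r$ into $r$.

When $D$ is applied to $V$, we disregard what happens inside the checks of $G$. The result of $G$ is either $\lambda x.t'$, which is in the closure, or a table whose targets are $p$ or new. Add that table to $\mathcal E$ and its new names to $r$. At the second type, what remains is a smaller evaluation of $V$ applied to this result. ∎

Call $(r,\mathcal E)$ *truthful* if some names, other than the keys and $p$, can be given meanings as follows. A meaning is a *numeral* $(i,n)$, a *link* $(i,n)$, or a reachable *configuration* $(q,n_1,n_2)$. Every entry must go

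* from $k_{i,c}$ to a numeral $(i,n)$ with $n$ of sort $c$;
* from a numeral $(i,n)$ or $(i,n+1)$ to a link $(i,n)$;
* from $k_q$, a numeral $(1,n_1)$ or a numeral $(2,n_2)$ to a configuration $(q,n_1,n_2)$; or
* from a link or a configuration to $p$.

The keys, $p$ and the names with meanings are *protected*. They must lie in the store and outside $r$. Write $\gamma^\circ$ for $\gamma$ with $D$ replaced by $D^\circ$ and each table replaced by $\lambda x.x$.

**Lemma 11 (Simulation lemma).** Suppose the machine does not halt and $(r,\mathcal E)$ is truthful. If $C\gamma\in(\mathcal E;r)^\star$ evaluates to a value, that value has the form $C_1\gamma_1\in(\mathcal E_1;r_1)^\star$. Here $(r_1,\mathcal E_1)$ is a truthful extension, and the names of $r_1\setminus r$ are newly created. Moreover, $C\gamma^\circ$ evaluates to $C_1\gamma_1^\circ$.

*Proof.* We use induction on the size of the evaluation. Again only applications of members of $\mathcal E$ need attention. Sources are protected, so a table acts as the identity on $r$.

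Consider $D\,V$. Each $\mathit{ask}(a)$ is a smaller evaluation of a term of $(\mathcal E;r\cup\{a\})^\star$, which we regard as running in its own location. Two facts hold.

1. *If it returns $p$, then $a$ is protected.* Otherwise $(r\cup\{a\},\mathcal E)$ is truthful, and the induction hypothesis excludes the result $p$.
2. *If it returns a protected name $b\ne p$, then a possibly empty path of entries leads from $a$ to $b$.* Apply Lemma 10 to the closed set consisting of $r$, $p$ and the names reachable from $a$.

Suppose $\mathit{get}(k)$ succeeds. By fact 1, $w$ is protected. By fact 2, a nonempty path leads from $x$ to $w$. So $x$ is protected and differs from $p$, and a nonempty path leads from $k$ to $x$. Given the permitted entries, $x$ is a numeral of the counter and sort named by $k$. Also $w$ is a link or configuration, with an entry $x\mapsto w$.

If $\mathit{at}(q,c_1,c_2)$ succeeds, fact 2 shows that $w$ is a configuration with state $q$. The names $x_1,x_2$ are then numerals for its two counter values. Since $q_f$ is unreachable, Halt cannot succeed.

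In Move, when $u$ is computed, it is a common target of two numerals of counter $i$ with different sorts. It is therefore a link, and $x'$ is a neighbour of $x_i$. The sort $c'$ selects the neighbour required by the instruction. The zero test is also correct, because only 0 has sort 0.

Thus, for Grow, Move and the initial table, we can give the new names meanings that make the returned table truthful. We add this table to $\mathcal E$, and it corresponds to $\lambda x.x$ on the other side. At the second type, we finish by applying the induction hypothesis to $V$ applied to the table. ∎

*Proof of Theorem 2.* Suppose the machine does not halt, and let $P$ be an observer. Take $r$ to consist of the public names and $\mathit{fn}(P)$, choose the private names outside $r$, and let $\mathcal E=\{D\}$. Lemma 11 shows that $P\,D$ and $P\,D^\circ$ have the same outcome. So $M\approx D^\circ$.

Suppose the machine halts. The observer can trigger any rule whose required entries lie in tables that it holds. For each selector of that rule, its callback applies the table containing the required entry. For every other selector it returns its argument, which makes the first $\mathit{get}$ of every other rule fail.

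The observer first obtains the initial table. It then uses Grow to build a long enough chain of numerals for each counter, follows the run with Move, and triggers Halt. The last function it receives maps $t$ to $t'$. With $D^\circ$, that function maps $t$ to $t$.

At the second type the same calls are nested. On receiving a function $u$, the callback computes $j=u\,t$.

* If $j$ is a selector, it answers the question about $u\,j$ as above.
* If $j=t$, it keeps $u$ as a table and makes the next call, or returns $t$ if no call remains.
* If $j=t'$, it returns $t'$.

The result is $t'$ with $M$ and $t$ with $D^\circ$. So at both types $M\not\approx D^\circ$. Membership in $\Pi^0_1$ was noted in Section 2.2. ∎

**Corollary 1 (Classification).** Equivalence is decidable at all types of a given profile iff that profile is $(0,\dots,0)$ or $(0,\dots,0,1)$. It is undecidable at every type of order at least 3 built from $\nu$ alone.

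*Proof.* The positive cases are [11] and Theorem 1.

By Lemma 2, $\nu$ is a retract of every type built from $\nu$ alone. Applying the lemma repeatedly, $((\nu\to\nu)\to\nu)\to\nu$ is a retract of every such type of order at least 3. This covers all profiles with an entry above 1.

Any remaining profile has a 1 in a non-final position. Choose a type of that profile built from $\nu$ alone, with $\nu\to\nu\to\nu$ in that position. By Lemma 2 it has $(\nu\to\nu\to\nu)\to\nu\to\nu$ as a retract. Theorem 2 applies in both cases. ∎

## 5 Discussion and future work

Our classification is complete for profiles, but not for individual types. Among types built from $\nu$ alone, it leaves open the second-order types that have a non-final function argument and in which every such argument has type $\nu\to\nu$. The smallest is $(\nu\to\nu)\to\nu\to\nu$. Section 3 does not apply to it, because partial applications can store names obtained in locations. Section 4 does not apply either, because it asks several different questions about one name. Restricting the direction in which names travel, by using $o$ in some positions, may give further decidable types.

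We have proved no complexity bound. The search for a stable size terminates by Higman's lemma, and an explicit bound would require a quantitative version of Lemma 5.

Finally, termination matters to both halves of the paper. The interpolation lemma runs tests speculatively, and the simulation lemma relies on a discarded location having no observable effect. With divergence neither argument applies, and the boundary may be different.
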